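\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\AT}{\operatorname{AT}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Van}{\operatorname{Van}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}

\title{A local Ohba theorem for the Alon--Tarsi number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ohba showed that a graph is chromatic-choosable if its chromatic number is close to its order, and Sikora recently proved an analogue for the Alon--Tarsi number. We show that the order can be replaced by the maximum degree. Let $k$ be large and $t(t+1)<k$. If $G$ has maximum degree at most $k+t-1$ and all its closed neighbourhoods are $k$-colourable, then $\AT(G)\le k$. The condition on $t$ is exactly best possible. Thus the theorem of Molloy and Reed on colouring with almost $\Delta$ colours holds for the Alon--Tarsi number, and hence for list colouring and on-line list colouring. In particular $\AT(G)=\chi(G)$ whenever $\chi(G)$ is large and $\Delta(G)\le\chi(G)+\sqrt{\chi(G)}-2$.

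The main tool is a condition on a vertex order that isolates one term in a product of many Vandermonde determinants. It also yields an Alon--Tarsi version of Alon's strong colouring theorem: adding disjoint cliques of size $k\ge1000d$ to a graph of maximum degree $d$ gives a graph with Alon--Tarsi number $k$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All graphs are finite and simple; multigraphs may have parallel edges but no loops. The \emph{graph polynomial} of a multigraph $M$ with ordered vertex set is
\[
P_M=\prod_{uv\in E(M),\ u<v}(x_u-x_v),
\]
with one factor for each edge. The \emph{Alon--Tarsi number} $\AT(M)$ is the least $k$ for which some monomial of $P_M$ has all its exponents below $k$. By theorems of Alon and Tarsi \cite{AT} and Schauz \cite{Schauz}, it bounds the choice number $\ch$ and its on-line version, the paint number $\chi_P$:
\begin{equation}\label{eq:chain}
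\chi(G)\le\ch(G)\le\chi_P(G)\le\AT(G).
\end{equation}

Ohba \cite{Ohba} proved that $\ch(G)=\chi(G)$ if $|V(G)|\le\chi(G)+\sqrt{2\chi(G)}$, and Noel, Reed and Wu \cite{NRW} extended this to $|V(G)|\le2\chi(G)+1$. Sikora \cite{Sikora} showed that all four parameters in \eqref{eq:chain} agree if $|V(G)|\le\chi(G)+2\sqrt{2\chi(G)-2}-2$, and that this is sharp up to an additive constant. These theorems concern graphs that consist of a single near-clique.

For ordinary colouring there is a local theory, which applies to graphs of any order. Brooks' theorem says that, for $\Delta\ge3$, the only obstruction to $\Delta$-colouring a graph of maximum degree $\Delta$ is a clique. For large $\Delta$, Reed \cite{Reed} proved the same for $\Delta-1$ colours. Molloy and Reed \cite{MR} then showed that the obstruction to $k$-colourability lies inside one closed neighbourhood for all $k$ down to about $\Delta-\sqrt\Delta$, and no further; see also \cite{BE}. Their proof is a long random colouring procedure, which gives no information about the graph polynomial. In this paper we bring the two lines of work together.

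\subsection{How far below the maximum degree?}
Our main result is that, in the range where $k$-colourability is a local property, it is equivalent to $\AT(G)\le k$.

\begin{theorem}\label{thm:main}
There is a constant $k_0$ with the following property. Let $k\ge k_0$ and $t\ge0$ be integers with $t(t+1)<k$, and let $G$ be a graph with $\Delta(G)\le k+t-1$. If every closed neighbourhood of $G$ induces a $k$-colourable graph, then $\AT(G)\le k$.
\end{theorem}

By \eqref{eq:chain}, such a graph is $k$-colourable, $k$-choosable and $k$-paintable. The first of these conclusions is the theorem of Molloy and Reed. Our proof does not use it, and so gives a new proof of it. Taking $k=\chi(G)$, we obtain an Ohba-type theorem with no restriction on the number of vertices.

\begin{corollary}\label{cor:ohba}
If $\chi(G)\ge k_0$ and $\Delta(G)\le\chi(G)+\sqrt{\chi(G)}-2$, then
\[
\chi(G)=\ch(G)=\chi_P(G)=\AT(G).
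\]
\end{corollary}

Both statements are sharp. If $t(t+1)\ge k$, then Theorem~\ref{thm:main} fails even for the chromatic number. If $t^2\ge k$, then some $k$-chromatic graph of maximum degree at most $k+t-1$ is not $k$-choosable (Proposition~\ref{prop:sharp}). So, for each large $k$, Theorem~\ref{thm:main} determines the largest maximum degree that forces a $k$-chromatic graph to have $\AT(G)=k$, or $\ch(G)=k$, up to an error of at most one. There is no error when, for example, $k$ is a square. We have not tried to compute $k_0$.

\subsection{Many cliques}
Alon \cite{Alon} proved that a graph of maximum degree $d$ remains $k$-colourable after disjoint cliques of size $k$ are added to it, provided that $k\ge Cd$ for an absolute constant $C$. Haxell \cite{Haxell} showed that $k\ge3d-1$ suffices. The best-known result of this kind for the Alon--Tarsi number is the cycle-plus-triangles theorem of Fleischner and Stiebitz \cite{FS}. Our main tool gives a version for all $d$.

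\begin{theorem}\label{thm:strong}
Suppose that $V(G)$ is partitioned into cliques of size $k$, and that every vertex has at most $k/1000$ neighbours outside its own clique. Then $\AT(G)=k$.
\end{theorem}

For example, the Cartesian product of a graph $H$ with $K_k$ has Alon--Tarsi number $k$ whenever $k\ge1000\Delta(H)$.

\subsection{Method}
The proof of Theorem~\ref{thm:main} has three steps. First we colour each near-clique and collapse its colour classes to single vertices. An identity in a truncated polynomial ring shows that this is legitimate, and the condition $t(t+1)<k$ is exactly what keeps the degrees of the new vertices below $k$.

Next we eliminate all large cliques at once. Each of them contributes a Vandermonde determinant to the graph polynomial. We interleave their vertices so that one term of the product cannot cancel.

What remains is a nearly regular graph without near-cliques. We delete its vertices in a random order, and each deleted vertex may spare a clique of its neighbours from the usual loss of one colour. If the graph has few $4$-cycles, almost every vertex can spare one neighbour, which is just enough. If it has many, we add a few edges so that a vertex can spare many neighbours at once.

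\subsection{Related work}
The case $t=1$ of Theorem~\ref{thm:main} follows from Brooks' theorem for the Alon--Tarsi number, due to Hladk\'y, Kr\'al' and Schauz \cite{HKS}. The case $t=2$ is known for the choice number by Choi, Kierstead and Rabern \cite{CKR}, and for correspondence colouring by Dvo\v r\'ak, Kang and Mik\v san\'ik \cite{DKM}.

Lemma~\ref{lem:collapse} is a local form of Sikora's collapse theorem \cite{Sikora}. Sparing a single neighbour is the DeleteSave operation of Bernshteyn and Lee \cite{BL}, who used it to save $\Omega(\sqrt\Delta)$ colours in graphs of bounded chromatic number or of girth at least five. Zhou, Zhu and Zhu \cite{ZZZ} showed that this operation is valid for the Alon--Tarsi number. Mishra, Narayanan and Shankar \cite{MNS} use degree bounds to constrain the exponents in a Vandermonde determinant, as we do in Section~\ref{sec:orders}. The decomposition into near-cliques follows \cite{Reed,MR}, the use of large matchings in the complement is standard (see \cite{DP}), and the examples in Section~\ref{sec:sharp} use the reducers of \cite{EHK,MR}.

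\subsection{Organisation}
Section~\ref{sec:prelim} contains the algebraic reductions and the probabilistic tools. Section~\ref{sec:orders} introduces spaced orders and proves Theorem~\ref{thm:strong}. Section~\ref{sec:dense} eliminates the large cliques from a minimal counterexample to Theorem~\ref{thm:main}, and Section~\ref{sec:sparse} completes the proof. Section~\ref{sec:sharp} gives the examples, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

We need three ways of simplifying a multigraph: discarding vertices, collapsing two vertices, and deleting a vertex while saving some of its neighbours. The last two come from the same interpolation identity.

\emph{Polynomials.} For $f\colon V(M)\to\mathbb Z$, we say that $M$ is \emph{$f$-AT} if $P_M$ has a monomial in which each $x_v$ has exponent less than $f(v)$. For positive $f$ this means that $P_M\ne0$ in the ring
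\[
R_f=\Q[x_v:v\in V(M)]\big/\bigl(x_v^{f(v)}:v\in V(M)\bigr).
\]
The property is therefore preserved by deleting edges, and we may add edges whenever it is convenient. We write $\Van(W)$ for the Vandermonde product of the variables $x_w$, $w\in W$. We use the fact that the complete multipartite graph $K_{2\star m}$, with $m$ parts of size two, is $m$-AT \cite[Corollary~1.10]{Hefetz}.

\begin{lemma}\label{lem:discard}
Let $U\subseteq V(M)$, and let $e(v)$ be the number of edges from $v\in U$ to $V(M)\setminus U$. If $M[U]$ is $(k-e)$-AT and $M-U$ is $k$-AT, then $M$ is $k$-AT.
\end{lemma}

\begin{proof}
The part of $P_M$ of highest total degree in the variables of $U$ is $\pm P_{M[U]}P_{M-U}\prod_{v\in U}x_v^{e(v)}$.
\end{proof}

In particular, when proving that $M$ is $k$-AT we may \emph{discard} any vertex of degree less than $k$.

\begin{lemma}\label{lem:lagrange}
Let $W$ be a finite set, $X$ a further variable and $a\ge0$. There is a polynomial $h$ such that
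\[
\Van(W)\,X^a\equiv h\cdot\Van(W)\prod_{w\in W}(X-x_w)\pmod{x_w^a:\ w\in W}.
\]
\end{lemma}

\begin{proof}
Let $h$ be the quotient when $X^a$ is divided by $\prod_w(X-x_w)$. By Lagrange interpolation, the remainder is $\sum_wx_w^a\prod_{w'\ne w}(X-x_{w'})/(x_w-x_{w'})$. Multiplying by $\Van(W)$ clears the denominators.
\end{proof}

Let $s,s'$ be nonadjacent vertices of $M$, and let $Q$ be a clique of common neighbours. To \emph{collapse $s'$ into $s$ using $Q$} is to delete one edge from $s'$ to each vertex of $Q$ and then identify $s'$ with $s$, keeping parallel edges.

\begin{lemma}\label{lem:collapse}
If $M'$ is obtained from $M$ by a collapse and $M'$ is $k$-AT, then $M$ is $k$-AT.
\end{lemma}

\begin{proof}
Put $X=x_{s'}$ and $D=\Van(Q\cup\{s\})$, and write $P_M=DF\prod_{q\in Q}(X-x_q)$. Then $P_{M'}=\pm DF|_{X=x_s}$. Let $R'=\Q[x_v:v\ne s']/(x_v^k:v\ne s')$ and $\eta=\sum_{j<k}x_s^jX^{k-1-j}$. In $R'[X]$ we have $(X-x_s)\eta=X^k$. Apply Lemma~\ref{lem:lagrange} with $W=Q\cup\{s\}$ and $a=k$, and cancel the monic factor $X-x_s$. This gives $D\eta=hD\prod_{q\in Q}(X-x_q)$.

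Modulo $X^k$ we have $X\eta=x_s\eta$, and therefore $hP_M=DF\eta=\pm P_{M'}\eta$. The coefficient of $X^{k-1}$ on the right is $\pm P_{M'}$, which is nonzero in $R'$.
\end{proof}

\begin{lemma}\label{lem:save}
Let $u$ be a vertex of a graph $G$ with $f(u)\ge1$. Let $W\subseteq N(u)$ be a clique, possibly empty, with $f(w)<f(u)$ for all $w\in W$. Obtain $f'$ from $f$ by subtracting $1$ on $N(u)\setminus W$. If $G-u$ is $f'$-AT, then $G$ is $f$-AT.
\end{lemma}

\begin{proof}
Put $a=f(u)-1$. In $R_f$ we have $x_w^a=0$ for all $w\in W$, and $\Van(W)$ divides $P_{G-u}$. By Lemma~\ref{lem:lagrange} with $X=x_u$, the element
\[
x_u^a\,P_{G-u}\prod_{v\in N(u)\setminus W}(x_u-x_v)=\pm x_u^a\,P_{G-u}\prod_{v\in N(u)\setminus W}x_v
\]
is a multiple of $P_G$ in $R_f$. It is nonzero because $G-u$ is $f'$-AT.
\end{proof}

We say that $u$ is \emph{deleted} and \emph{saves} the vertices of $W$. When the lemma is applied repeatedly, we call the current $f(v)$ the \emph{value} of $v$. If all vertices can be deleted, each with positive value, then the original graph is $f$-AT. If initially $f(v)=d(v)-t+1$, then at any moment the value of $v$ is
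\begin{equation}\label{eq:value}
(\text{number of remaining neighbours})+(\text{number of times saved})-t+1 .
\end{equation}

\emph{Probability.} Let $Z$ be a sum of independent random variables with values in $[0,c]$, and let $\mu=\E Z$. Chernoff's bounds give $\Pr(Z\ge a)\le2^{-a/c}$ for $a\ge6\mu$, and $\Pr(|Z-\mu|\ge\varepsilon\mu)\le2e^{-\varepsilon^2\mu/3c}$ for $0<\varepsilon\le1$. If $Z$ is any function of independent variables, and changing the $j$th variable changes $Z$ by at most $c_j$, then McDiarmid's inequality gives $\Pr(|Z-\E Z|\ge a)\le2\exp(-2a^2/\sum_jc_j^2)$.

Except in the proof of Theorem~\ref{thm:strong} and in Section~\ref{sec:sharp}, $k$ is assumed to be sufficiently large. An event is \emph{negligible} if its probability is at most $\exp(-k^\varepsilon)$ for an absolute constant $\varepsilon>0$. In our applications each bad event shares variables with only $k^{O(1)}$ others. By the Lov\'asz local lemma \cite{AS}, negligible bad events can therefore be avoided simultaneously.

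We also use the local lemma for permutations \cite{ES,HS}. Consider independent uniformly random bijections, and bad events $A$ each of which prescribes some of their values. Call two events related if, in one of the bijections, they involve a common argument or a common value. If there are numbers $p_A\in[0,1)$ with $\Pr(A)\le p_A\prod_{A'}(1-p_{A'})$, where $A'$ runs over the other events related to $A$, then all bad events can be avoided.

\section{Spaced orders}\label{sec:orders}

This section shows how to extract a nonzero coefficient from the variables of many cliques at once. Proposition~\ref{prop:force} does this from a suitable vertex order. We then construct such orders, first for Theorem~\ref{thm:strong} and then in the form needed for Theorem~\ref{thm:main}.

Let $Q_1,\dots,Q_N,Y$ be disjoint sets and $Q=\bigcup_iQ_i$. Let $H$ be a multigraph on $Q\cup Y$ in which $Y$ and every $Q_i$ are independent. For a linear order on $Q\cup Y$, write $[v,q)$ for the set of vertices $u$ with $v\le u<q$. The order is \emph{spaced} if, for all $i$ and all $q\in Q_i$:
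\begin{enumerate}[label=\textup{(O\arabic*)}]
\item for every $v<q$, the number of edges from $q$ to $[v,q)$ is at most $|Q_i\cap[v,q)|$;
\item the number of edges from $q$ to later vertices is at most the number of later vertices in $Q_i$.
\end{enumerate}
A vertex of $Q$ is \emph{late} if some vertex of $Y$ precedes it.

\begin{proposition}\label{prop:force}
Fix a spaced order and sets $B_i\subseteq Y$ with $|Q_i|+|B_i|\le k$. Put
\[
P=P_H\prod_{i=1}^N\Bigl(\Van(Q_i)\prod_{q\in Q_i,\ b\in B_i}(x_q-x_b)\Bigr).
\]
There is a monomial in the variables of $Q$, with all exponents below $k$, whose coefficient $\Omega$ in $P$ is a nonzero polynomial in the variables of $Y$. Moreover, for each $y\in Y$, the degree of $\Omega$ in $x_y$ is at most the number of edges of $H$ from $y$ to late vertices.
\end{proposition}

\begin{proof}
Let $d^+(v)$ be the number of edges of $H$ from $v$ to later vertices. For $q\in Q_i$, let $\ell(q)$ be the number of vertices of $Q_i$ before $q$, and put $a(q)=\ell(q)+d^+(q)$. Conditions (O1) and (O2) give
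\begin{equation}\label{eq:a}
d_H(q)\le a(q)\le|Q_i|-1 .
\end{equation}

\emph{Step 1: all $B_i$ are empty.} Let $\Omega$ be the coefficient of $\prod_qx_q^{a(q)}$. A term in the expansion of $P$ is given by bijections $\sigma\colon Q_i\to\{0,\dots,|Q_i|-1\}$ and by a choice, for each edge of $H$, of the end that \emph{takes} it. Call a vertex $v$ \emph{standard} in this term if it takes all its edges to later vertices and, in case $v\in Q$, also $\sigma(v)=\ell(v)$.

Consider a term contributing to $\Omega$ in which all vertices before $q\in Q_i$ are standard. We claim that $q$ is standard. Some $q'\in Q_i$ with $q'\ge q$ has $\sigma(q')=\ell(q)$. Suppose that $q'>q$. The vertex $q'$ takes no edge to a vertex before $q$, and it is not adjacent to $q$. By (O1), it has at most $\ell(q')-\ell(q)-1$ edges to the vertices strictly between $q$ and $q'$. Its exponent is therefore at most
\[
\ell(q)+\bigl(\ell(q')-\ell(q)-1\bigr)+d^+(q')<a(q'),
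\]
a contradiction. Hence $\sigma(q)=\ell(q)$, and to reach the exponent $a(q)$ the vertex $q$ must take all its edges to later vertices. This proves the claim.

By induction, in every term contributing to $\Omega$ all vertices of $Q$ that are not late are standard. This gives the degree bound. If in addition each $y\in Y$ has exponent $d^+(y)$, the induction continues through the whole order, and every vertex is standard. So $\prod_yx_y^{d^+(y)}$ has coefficient $\pm1$ in $\Omega$.

\emph{Step 2: general $B_i$.} We show that, up to sign, the same $\Omega$ is obtained with the exponents $a(q)+|B_i|$ for $q\in Q_i$. These are less than $k$ by \eqref{eq:a}. Fix $i$, and put $n=|B_i|$ and $g(X)=\prod_{b\in B_i}(X-x_b)$. The $i$th bracket in $P$ is, up to sign,
\[
\det\bigl(x_q^{\,l}g(x_q)\bigr)_{q\in Q_i,\ 0\le l<|Q_i|}.
\]
The other factors of $P$ have degree $d_H(q)\le a(q)$ in $x_q$. We may therefore delete all terms of degree less than $n$ in $x_q$ from the entries in row $q$. Column $l$ then consists of the values of $X^n$ times a monic polynomial of degree $l$. Column operations turn the determinant into $\pm\Van(Q_i)\prod_{q\in Q_i}x_q^n$. Doing this for each $i$ in turn reduces the claim to Step 1.
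\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $Q_1,\dots,Q_N$ be the cliques, let $Y=\varnothing$, and let $H$ consist of the edges between different cliques. We may assume that $d=\Delta(H)\ge1$. We look for a map $r\colon Q\to\{1,\dots,k\}$, bijective on each clique, such that
\begin{equation}\label{eq:spread}
\bigl|\{v\in N_H(q):|r(v)-r(q)|\le s\}\bigr|<s\qquad\text{for all }q\in Q\text{ and }s\ge1 .
\end{equation}
Given such a map, order the vertices by $r$, breaking ties arbitrarily. If $r(v)=r(q)-s$, then $[v,q)$ contains at least $\max\{s-1,0\}$ vertices of the clique of $q$, and at most that many neighbours of $q$ in $H$. This is (O1), and (O2) follows by taking $s=\max\{k-r(q),1\}$. Proposition~\ref{prop:force} then gives $\AT(G)\le k$.

Choose the bijections at random. A bad event of order $s$ prescribes the value of $r$ at a vertex $q$ and at $s$ of its neighbours in $H$, with the latter values within distance $s$ of the former. Its probability is at most $(2/k)^{s+1}$, and we give it the weight $p_A=(4/k)^{s+1}$. The number of bad events of order $s$ that assign a given value to a given vertex is at most
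\[
(s+1)\binom ds(2s+1)^s\le(s+1)(3ed)^s .
\]
So the events involving a given vertex, or a given value in a given clique, have total weight at most $4\sum_{s\ge1}(s+1)(12ed/k)^s<0.28$. For an event of order $s$, the product in the local lemma for permutations is thus at least $0.72^{2(s+1)}>2^{-(s+1)}$. Hence \eqref{eq:spread} can be satisfied.
\end{proof}

For Theorem~\ref{thm:main} we must allow vertices of $Y$ that have large degree and parallel edges.

\begin{lemma}\label{lem:schedule}
Suppose that $0.999k\le|Q_i|\le k$ for all $i$, that $H[Q]$ has no parallel edges, and that $d_H(q)\le k^{0.9}$ for all $q\in Q$. Suppose also that each $y\in Y$ has $d_H(y)\le2k$ and has at most $0.99k$ neighbours in each $Q_i$. Put $h=\lceil k^{0.01}\rceil$. Then there is a spaced order in which each $y\in Y$ has at most $\frac34|N_H(y)|+h$ late neighbours.
\end{lemma}

\begin{proof}
We distribute the vertices among \emph{rounds} $1,\dots,R$, where $R=4\lceil k^{0.98}\rceil$.

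\emph{Step 1: the vertices of $Y$.} Inside $(R/2,3R/4]$, choose $\lceil k^{0.93}\rceil$ disjoint groups of $\lceil k^{0.04}\rceil$ rounds. Assign each $y\in Y$ to a uniformly random group. Let $w_i(y)$ be the minimum of $k^{0.98}$ and the number of edges from $y$ to $Q_i$, and call $y$ \emph{dominant} for $i$ if $w_i(y)=k^{0.98}$. The sum of $w_i$ over a group has mean at most $k^{0.97}$. By Chernoff's bound and the local lemma, we may assume that all these sums are at most $k^{0.99}$.

A group then contains at most $k^{0.01}$ vertices that are dominant for $i$, and each vertex is dominant for at most $2k^{0.02}$ indices. Since $2k^{0.03}<k^{0.04}$, we can greedily assign rounds within each group so that no round contains two vertices dominant for the same index. Let $Y_r$ be the set of vertices of $Y$ in round $r$. Then $Y_r$ has at most $0.99k+k^{0.99}$ neighbours in $Q_i$, and sends at most $3k$ edges to $Q_i$.

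\emph{Step 2: blocked rounds.} Round $r$ is \emph{blocked} for $q\in Q$ if, for some $s\ge0$, the vertex $q$ has more than $sh$ edges to $Y_{r-s}\cup\dots\cup Y_r$. Such an interval of rounds contains at least as many edges of $q$ as it has rounds. Working from right to left, we can cover the blocked rounds by disjoint intervals of this kind. So at most $k^{0.9}$ rounds are blocked for $q$, and all of them exceed $R/2$.

Now fix $i$ and $r$. The case $s=0$ blocks round $r$ for at most $0.99k+k^{0.99}$ vertices of $Q_i$. The cases $2^j\le s<2^{j+1}$ together block it for at most $3k\cdot2^{j+1}/(2^jh)=6k/h$ vertices. Hence round $r$ is unblocked for at least $0.008k$ vertices of $Q_i$.

\emph{Step 3: the vertices of $Q$.} Each $q\in Q$ independently chooses one of its unblocked rounds, uniformly at random. Each of these has probability between $1/R$ and $2/R$. A vertex $q$ in round $r$ is \emph{clean} if it has no neighbour in $Q$ in round $r-1$ or $r$. We require that:
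\begin{enumerate}[label=\textup{(\alph*)}]
\item each $q\in Q$ has at most $h$ neighbours in $Q$ in each round;
\item each round contains at least $5h$ clean vertices of each $Q_i$;
\item each $y\in Y$ has at most $\frac34|N_H(y)|+h$ neighbours in rounds after $R/2$.
\end{enumerate}
The count in (a) has mean less than $1$. In (c), each neighbour is counted with probability at most $1/2$. So the failure of any instance of (a) or (c) is negligible.

For (b), first expose the choices outside $Q_i$. The number of edges from $Q_i$ to vertices of $Q$ in rounds $r-1$ and $r$ is a sum of independent terms, each at most $k^{0.9}$, with total mean at most $k^{0.92}$. Outside a negligible event it is at most $0.001k$. Then at least $0.007k$ vertices of $Q_i$ may choose round $r$ and would be clean there. The expected number that do so is at least $k^{0.02}/600$, so the failure of (b) is negligible too. Fix choices satisfying (a)--(c).

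\emph{Step 4: the order.} List the rounds in increasing order. Round $r$ begins with $Y_r$, followed by one contiguous \emph{block} for each $Q_i$. Each block begins with $2h$ clean vertices, continues with those that are not clean, and ends with the remaining clean ones. The bound on late neighbours follows from (c).

To check (O1), let $q\in Q_i$ be in round $r$ and let $v<q$ be in round $r-s$. If $s\ge2$, then $q$ has at most $sh+(s+1)h\le5h(s-1)$ edges to $[v,q)$, and this interval contains $s-1$ whole blocks of $Q_i$. Now let $s\le1$. If $q$ has edges to $Q\cap[v,q)$, then it has at most $2h$ of them and is not clean, so the interval contains the first $2h$ vertices of its block. If $q$ has edges to $Y\cap[v,q)$, then it has at most $h$ of them, all to $Y_{r-1}$, and the interval contains the whole block of $Q_i$ in round $r-1$. This proves (O1).

If $r\le3R/4$, then at least $5hR/4\ge k^{0.9}$ vertices of $Q_i$ follow $q$, so (O2) holds. If $r>3R/4$, then no vertex of $Y$ follows $q$. In each later round, $q$ has at most $h$ neighbours and $Q_i$ has at least $5h$ vertices. In round $r$ itself, $q$ either has no neighbours, or has at most $h$ and is followed by at least $3h$ vertices of its block. This proves (O2).
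\end{proof}

\section{Eliminating the large cliques}\label{sec:dense}

We now begin the proof of Theorem~\ref{thm:main}. We may assume that $t$ is the largest integer with $t(t+1)<k$. Put $\Delta=k+t-1$, and note that
\begin{equation}\label{eq:t}
t<\sqrt k\qquad\text{and}\qquad t^2\le k-t-1 .
\end{equation}
In this section and the next, $G$ is a counterexample with as few vertices as possible. Its proper induced subgraphs are $k$-AT, and its cliques have at most $k$ vertices. Write $d_U$ for the degree in $G[U]$. By Lemma~\ref{lem:discard},
\begin{equation}\label{eq:irred}
\text{there is no nonempty $U\subseteq V(G)$ such that $G[U]$ is $(d_U-t+1)$-AT.}
\end{equation}
Call a clique \emph{large} if it has at least $k-k^{0.89}$ vertices. The aim of this section is the following statement.

\begin{proposition}\label{prop:core}
There is a nonempty set $X\subseteq V(G)$ such that the graph $\Gamma=G[X]$ has these properties:
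\begin{enumerate}[label=\textup{(\alph*)}]
\item its minimum degree is at least $k-4\sqrt k$, and it has no large clique;
\item every vertex $w$ has at least $k/20$ neighbours $u$ with $|N_\Gamma(u)\triangle N_\Gamma(w)|\ge k^{0.86}$.
\end{enumerate}
\end{proposition}

Fix a maximal family $K_1,\dots,K_N$ of disjoint large cliques. Each vertex of $K_i$ has at most $2k^{0.89}$ neighbours outside $K_i$. Let $S_i$ be the set of vertices outside $K_i$ with at least $0.99k$ neighbours in $K_i$, and put $C_i=K_i\cup S_i$. Then $|S_i|\le3k^{0.89}$. Every vertex of $C_i$ has at least $0.99k$ neighbours in $K_i$, so the sets $C_i$ are disjoint.

\subsection*{Colouring the near-cliques}

\begin{lemma}\label{lem:konig}
Each $G[C_i]$ is $k$-colourable.
\end{lemma}

\begin{proof}
Apply K\H onig's theorem to the bipartite graph of non-edges between $S_i$ and $K_i$. We obtain sets $S'\subseteq S_i$ and $K'\subseteq K_i$ that together meet all these non-edges, with $|K'|\le|S_i|$, and a matching of non-edges from $S'$ into $K_i\setminus K'$. Each vertex of $K_i\setminus K'$ is adjacent to all other vertices of $C_i\setminus S'$. So $C_i\setminus S'$ lies in a closed neighbourhood and has a $k$-colouring, in which each vertex of $K_i\setminus K'$ has a colour of its own. Give each vertex of $S'$ the colour of its partner in the matching.
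\end{proof}

Consider a partition of $C_i$ into $k$ independent sets, called \emph{classes}, which may be empty. A \emph{single} is a vertex of $K_i$ that forms a class by itself. All but at most $|S_i|$ vertices of $K_i$ are singles.

\begin{lemma}\label{lem:classes}
There is such a partition, with some classes designated as \emph{big}, that has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Big classes have at least four vertices, and the other classes have at most four. Each single has a neighbour in every other nonempty class, and is adjacent to all vertices of the big classes.
\item Each vertex of a big class has a neighbour in every class of size at most two. Fix one such edge for each vertex and each such class, and call the other edges at the big class \emph{spare}. Then each big class has at most $t^2$ spare edges.
\item There are fewer than $t$ big classes, and at most one has $0.99k$ or more spare edges.
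\end{enumerate}
\end{lemma}

\begin{proof}
Choose a partition that minimises the sum of the squares of the class sizes. Suppose first that all classes have at most three vertices. As long as possible, move a single into a nonempty class in which it has no neighbour. A class can receive at most one vertex of the clique $K_i$, so the lemma holds with no big classes.

Otherwise, let the big classes be those of size at least four. By minimality, if $|I|\ge|I'|+2$, then each vertex of $I$ has a neighbour in $I'$. This gives the first assertion of (b). It also shows that no class is empty, and that a vertex $q$ forming a class by itself is adjacent to all vertices in classes of size at least three.

Such a vertex $q$ also has a neighbour in every other class $I'$ of size at most two. If not, move $q$ to $I'$, and move a vertex of a big class to the vacated class. The first move adds at most $4$ to the sum of squares, and the second subtracts at least $6$. This proves (a), and counting the neighbours of $q$ gives
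\begin{equation}\label{eq:excess}
\sum_{|I|\ge3}(|I|-1)\le\Delta-(k-1)=t .
\end{equation}

Let $r$ be the number of classes of size at least three, and let $I$ be big. By \eqref{eq:excess}, $|I|\le t+3-2r$. Each vertex of $I$ has at most $\Delta-(k-r)=t+r-1$ spare edges. If $r\ge2$, then $(t+3-2r)(t+r-1)\le t^2$. If $r=1$, the bound $t^2$ holds unless $|I|=t+1$.

In that last case, every vertex forming a class by itself has exactly one neighbour in each class other than its own and $I$, and none outside $C_i$. There is no class of size two, because its vertices would have a common neighbour among the singles. So $C_i\setminus I$ is a clique of size $k-1$, completely joined to $I$ and with no other neighbours. Collapse $I$ to one vertex using this clique. The vertices of the clique now have degree $k-1$ and can be discarded. The collapsed vertex then has degree at most $t(t+1)<k$ and can be discarded too. Thus $G$ is $k$-AT, a contradiction. This proves (b).

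Finally, \eqref{eq:excess} gives $r\le t/2$. A big class with at least $0.99k$ spare edges therefore has at least $0.99k/(1.5t)>0.66t$ vertices, and \eqref{eq:excess} excludes two such classes.
\end{proof}

Fix these partitions. After a big class has been collapsed, it may be adjacent to almost all of another large clique, which Lemma~\ref{lem:schedule} does not allow. We therefore call a big class of $C_j$ a \emph{guest} of $C_i$, where $i\ne j$, if its vertices together have at least $0.99k$ neighbours in $K_i$.

By Lemma~\ref{lem:classes}, each $C_j$ contains at most one guest, and this class is a guest of only one $C_i$. Counting the edges leaving $K_i$ shows that $|S_i|$ plus the number of guests of $C_i$ is at most $3k^{0.89}$.

\begin{lemma}\label{lem:guests}
The guests of $C_i$ can be added to classes of $C_i$ that are not big, at most two to each class, so that the enlarged classes are independent in $G$.
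\end{lemma}

\begin{proof}
A guest from $C_j$ sends at most $t^2$ edges out of $C_j$. By \eqref{eq:t}, however the other guests are placed, at least $t+1$ of the $k$ enlarged classes receive no edge from it. Since fewer than $t$ classes are big, we can place all guests greedily. Call the number of guests in a class its \emph{load}, and choose a placement that minimises the sum of the squares of the loads.

Suppose that a guest $z$ lies in a class of load at least three. By minimality, $z$ has an edge to every enlarged class that is not big and has load at most one. Consequently no enlarged class is empty, and at least $t+1$ classes are big or have load at least two.

Let $q$ be a single whose class has load zero. It has at least two neighbours in each of these $t+1$ classes. For a big class this follows from Lemma~\ref{lem:classes}(a). In a class of load at least two, $q$ has a neighbour in each guest, since otherwise that guest could be moved to $q$.

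Moreover, $q$ has a neighbour in every other enlarged class. This again follows from Lemma~\ref{lem:classes}(a), unless the class consists of one guest $z'$ alone. If $q$ had no neighbour in $z'$, we could move $z'$ to $q$ and $z$ to the vacated class, decreasing the sum of squares. Hence $d(q)\ge(k-1)+(t+1)>\Delta$, a contradiction.
\end{proof}

\subsection*{The collapse}
Let $Q_i$ be the set of singles of $C_i$ whose classes received no guest, and put $Q=\bigcup_iQ_i$. We have $|K_i\setminus Q_i|\le3k^{0.89}$, so $|Q_i|\ge k-4k^{0.89}$. We transform $G$ into a multigraph $M$ in two stages.

In the first stage, for each $i$, we process the nonempty original classes of $C_i$. We start with those in $Q_i$ and continue in order of increasing size. When a class $I$ is processed, the earlier classes are single vertices forming a clique. Join each vertex of $I$ to each earlier class to which it is not yet adjacent, and collapse $I$ to one vertex using this clique.

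At the end of this stage the classes of $C_i$ form a clique, with one \emph{frame} edge between each pair. For each vertex of $C_i$ and each earlier class containing a neighbour of it, one edge of $G$ has been \emph{absorbed}, that is, deleted or turned into a frame edge. In particular, all edges of $G$ inside $C_i$ that meet $Q_i$ are absorbed. So are all edges at a big class that are not spare.

In the second stage, we treat each guest of $C_i$, which is now one vertex. Add the missing edges from it to $Q_i$. Then, unless it is the first occupant of its enlarged class, collapse it into that class using $Q_i$. This absorbs one edge of $G$ from the guest to each of its neighbours in $Q_i$. The vertices being identified are nonadjacent. Indeed, they come from different sets $C_j$, no edge of $G$ joins them, and every added edge either meets $Q$ or joins two classes of the same $C_j$.

By Lemma~\ref{lem:collapse}, the resulting multigraph $M$ is not $k$-AT. Put $Y=V(M)\setminus Q$. The vertices of $Y$ are the \emph{ordinary} vertices, which lie outside all $C_i$, and the \emph{bundles}, which arise from classes. Let $B_i$ be the set of bundles that contain an enlarged class of $C_i$. Then $|Q_i|+|B_i|\le k$.

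The multigraph $M$ is the edge-disjoint union of the cliques $Q_i$, the complete bipartite graphs between $Q_i$ and $B_i$, the multigraph $H'=M[Y]$, and a multigraph $H$. The edges of $H$ are the unabsorbed edges of $G$ that meet $Q$.

Call a bundle \emph{heavy} if it is a big class that is not a guest, and \emph{light} otherwise. A light bundle consists of at most four vertices of some $C_i$ and at most two guests of $C_i$. Each of these vertices has at most $0.03k$ unabsorbed edges, and each guest has at most $t^2-0.98k\le0.02k$. The bundle also has at most $12k^{0.89}$ frame edges in $H'$. Hence:
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item a light bundle has degree at most $k/5$ in $H\cup H'$;
\item a heavy bundle has at most $t^2$ unabsorbed edges of $G$, and fewer than $t$ frame edges to other heavy bundles.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:core}(a)]
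The multigraph $H$ satisfies the hypotheses of Lemma~\ref{lem:schedule}. In particular, each $y\in Y$ has at most $0.99k$ neighbours in $Q_i$ in $H$. For ordinary vertices this follows from the definition of $S_i$, and for light bundles from (B1). A heavy bundle is not a guest, and has no edge of $H$ to its own $Q_i$.

Let $\Omega$ be the polynomial given by Lemma~\ref{lem:schedule} and Proposition~\ref{prop:force}, and let $\omega(y)$ be its degree in $x_y$. Then $\omega(y)\le d_H(y)$ for all $y\in Y$, and $\omega(y)\le\frac34d_H(y)+h$ for ordinary $y$. As $M$ is not $k$-AT, every monomial of $\Omega P_{H'}$ has an exponent at least $k$.

Remove vertices from $Y$ one at a time. A vertex $y$ may be removed if $\omega(y)$ plus its number of edges of $H'$ to the remaining vertices is less than $k$. By (B1), (B2) and \eqref{eq:t}, we can remove all light bundles and then all heavy bundles. Continue for as long as possible.

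Suppose that all of $Y$ is removed. Take the lexicographic order on monomials in which variables removed earlier are larger. In the leading monomial of $P_{H'}$, each edge is taken by the end removed first. So the leading monomial of $\Omega P_{H'}$ has all exponents below $k$, a contradiction.

Hence a nonempty set $X$ of ordinary vertices remains, and every $y\in X$ satisfies
\[
d_X(y)+\tfrac34d_H(y)+h\ge k\qquad\text{and}\qquad d_X(y)+d_H(y)\le k+t-1 .
\]
It follows that $d_X(y)\ge k-3t-4h\ge k-4\sqrt k$. Since $X$ is disjoint from all $K_i$, it contains no large clique.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}(b)]
Suppose that (b) fails at $w$. Then there is a set $A\subseteq N_\Gamma(w)$ of at least $0.94k$ vertices, each adjacent to all but at most $k^{0.86}$ vertices of $N_\Gamma(w)$.

Put $m=\lceil2k^{0.86}\rceil$. If $A$ contained $m$ disjoint nonadjacent pairs, their union $U$ would induce a subgraph of $K_{2\star m}$ with $d_U-t+1\ge m$, contrary to \eqref{eq:irred}. So $A$ contains a clique $K$ with at least $|A|-2m\ge0.93k$ vertices. Let $C$ be the set of vertices of $N_\Gamma(w)$ adjacent to all but at most $k/100$ vertices of $K$. By double counting, $|C|\ge k-4\sqrt k-100k^{0.86}$. As $C$ contains no large clique, it contains $2t$ disjoint nonadjacent pairs.

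Let $K'$ be $K$ without the vertices of these pairs. Each pair has at least $0.9k$ common neighbours in $K'$. Collapse each pair using these common neighbours. The degrees in $K'$ drop by at least $1.8tk$ in total, and by at most $2t$ each. So at least $0.8k$ of them drop by $t$ or more, and these vertices can be discarded. We can then discard the rest of $K'$, and finally the collapsed pairs, whose degrees are now at most $2(\Delta-0.9k)<k$. What remains is a proper induced subgraph of $G$. Thus $G$ is $k$-AT, a contradiction.
\end{proof}

\section{Graphs without large cliques}\label{sec:sparse}

We complete the proof by showing that the graph $\Gamma$ of Proposition~\ref{prop:core} contradicts \eqref{eq:irred}. By \eqref{eq:value}, we need a deletion order in which the last vertices are saved about $\sqrt k$ times. The difficulty is that a vertex can only save neighbours of smaller value. When there are few $4$-cycles, random fluctuations provide the required differences. Otherwise we create them by a small bias.

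\subsection*{Few $4$-cycles}

\begin{lemma}\label{lem:few}
Let $F$ be a graph with all degrees in $[k-8\sqrt k,\,k+\sqrt k]$, and suppose that $\sum_z|N(v)\cap N(z)|^2\le k^{2.99}$ for every vertex $v$. Then $F$ is $(d_F-t+1)$-AT.
\end{lemma}

\begin{proof}
Give the vertices independent uniform times $\tau(z)\in[0,1]$. Put $J=[0.01,0.99]$ and
\[
D_v(s)=\frac{|\{z\in N(v):\tau(z)\le s\}|-s\,d(v)}{\sqrt k},\qquad \hi(v)=\sup_sD_v(s),\qquad\lo(v)=\inf_{s\in J}D_v(s).
\]
By Donsker's theorem \cite{Bill}, $D_v$ converges in distribution to a Brownian bridge as $k\to\infty$. Hence there are absolute constants $L,\delta>0$ with $\Pr(\hi(v)>L-1)\le0.005$ and $\Pr(\lo(v)>L+21)\ge\delta$. Let $\psi(v)$ and $\psi'(v)$ be the numbers $\lo(v)-L-20$ and $\hi(v)-L+1$, truncated to $[0,1]$. Then $\E\psi(v)\ge\delta$ and $\E\psi'(v)\le0.005$.

Changing $\tau(z)$ affects $\psi$ and $\psi'$ only on $N(z)$, and by at most $1/\sqrt k$. It therefore changes each of the sums
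\[
\sum_{w\in N(v)}\frac{\psi(w)}{\E\psi(w)}\qquad\text{and}\qquad\sum_{u\in N(v)}\psi'(u)
\]
by at most $|N(v)\cap N(z)|/(\delta\sqrt k)$. The squares of these bounds add up to $O(k^{1.99})$. By McDiarmid's inequality, a deviation of $0.001k$ from the mean is negligible for both sums.

Call $u$ \emph{good} if $\hi(u)\le L$ and $\tau(u)\in J$. A vertex with $\hi(u)>L$ has $\psi'(u)=1$. By Chernoff's bound and the local lemma, we can fix distinct times such that, for every $v$, the first sum is $(1\pm0.002)k$ and $v$ has at least $0.97k$ good neighbours.

Next choose disjoint sets $T_1,T_2$ of \emph{targets}. Each vertex $w$ independently joins $T_1$ with probability $0.51\psi(w)/(\sqrt k\,\E\psi(w))$, and joins $T_2$ with the same probability. By the local lemma, we may assume that every vertex has between $0.5\sqrt k$ and $0.52\sqrt k$ neighbours in each of $T_1$ and $T_2$. Every target $w$ has $\lo(w)>L+20$.

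Each good vertex that is not a target now picks a neighbour: with probability $2/3$ a uniformly random one in $T_1$, and otherwise a uniformly random one in $T_2$. A vertex of $T_1$ is picked at least $0.96k\cdot\frac23/(0.52\sqrt k)>1.2\sqrt k$ times in expectation, and a vertex of $T_2$ at least $0.6\sqrt k$ times. By the local lemma, we may assume that they are picked at least $\sqrt k$ and $\sqrt k/2$ times, respectively.

Delete the non-targets in order of time, then $T_2$, and then $T_1$. A vertex $u$ saves the target $w$ that it picked, unless $w$ has already been saved at least $\sqrt k$ times. This is allowed. Indeed, by \eqref{eq:value}, at time $s=\tau(u)$ the value of $u$ exceeds that of $w$ by at least
\[
(1-s)\bigl(d(u)-d(w)\bigr)+\sqrt k\bigl(D_w(s)-D_u(s)\bigr)-1.04\sqrt k-\sqrt k-1\ \ge\ (20-9-3)\sqrt k .
\]
Here $1.04\sqrt k$ bounds the number of targets adjacent to $w$, and $\sqrt k$ bounds the number of its previous saves.

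When it is deleted, a non-target has at least $\sqrt k$ remaining neighbours. A vertex of $T_2$ has at least $\sqrt k/2$ remaining neighbours and has been saved at least $\sqrt k/2$ times. A vertex of $T_1$ has been saved at least $\sqrt k$ times. By \eqref{eq:value}, all these values are positive.
\end{proof}

\subsection*{Many $4$-cycles}
From now on, neighbourhoods and degrees refer to $\Gamma=G[X]$. An edge $uw$ is \emph{far} if $|N(u)\triangle N(w)|\ge k^{0.85}$. Since degrees differ by at most $5\sqrt k$, a far edge has $|N(w)\setminus N(u)|\ge k^{0.85}/3$. A \emph{cluster} is a pair $(W,A)$ of vertex sets, not necessarily disjoint, such that:
\begin{itemize}
\item $1\le|W|\le\sqrt k$;
\item each $w\in W$ has at least $k^{0.9}$ far edges to $A$;
\item each $u\in A$ has at least $k^{0.2}$ neighbours in $W$.
\end{itemize}

\begin{lemma}\label{lem:cluster}
Let $X'\subseteq X$ be nonempty, and suppose that each vertex of $X'$ has fewer than $4\sqrt k$ neighbours in $X\setminus X'$. Then there is a cluster $(W,A)$ with $W,A\subseteq X'$.
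\end{lemma}

\begin{proof}
Suppose first that some $w_0\in X'$ has at least $k^{0.9}$ edges inside $X'$ that are not far. Let $W$ consist of the other ends of $\lfloor\sqrt k\rfloor$ of them. By Proposition~\ref{prop:core}(b), there is a set $A_0\subseteq X'$ of at least $k/21$ neighbours $u$ of $w_0$ with $|N(u)\triangle N(w_0)|\ge k^{0.86}$. Each $w\in W$ is adjacent to all but at most $k^{0.85}$ vertices of $A_0$, and these edges are far by the triangle inequality. At most $2k^{0.85}$ vertices of $A_0$ miss more than half of $W$. Let $A$ consist of the other vertices of $A_0$.

Now suppose that there is no such $w_0$. By \eqref{eq:irred} and Lemma~\ref{lem:few}, applied to $G[X']$, some $v\in X'$ satisfies
\[
\sum_{z\in X'}c(z)^2>k^{2.99},\qquad\text{where }c(z)=|N(v)\cap N(z)\cap X'|.
\]
Put $Z=\{z\in X':c(z)\ge k^{0.99}/4\}$. Since $\sum_zc(z)\le2k^2$, we have $|Z|\le8k^{1.01}$, and the vertices outside $Z$ contribute at most $k^{2.99}/2$ to the sum of squares. As $c(z)\le2k$, it follows that $\sum_{z\in Z}c(z)\ge k^{1.99}/4$.

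So $Z\cup(N(v)\cap X')$ has at most $10k^{1.01}$ vertices and spans at least $k^{1.99}/8$ edges. At most $10k^{1.91}$ of these edges are not far. The far edges therefore contain a subgraph of minimum degree at least $k^{0.97}$. Let $A$ be its vertex set, and put each vertex of $A$ in $W$ independently with probability $k^{-0.6}$. By Chernoff's bound and a union bound, $(W,A)$ is a cluster with positive probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $\Gamma$ is $(d-t+1)$-AT, contrary to \eqref{eq:irred}.

\emph{Step 1: peeling.} Start with $X'=X$. If some vertex of $X'$ has at least $4\sqrt k$ neighbours in $X\setminus X'$, remove it from $X'$. Otherwise, choose a cluster $(W,A)$ in $X'$ by Lemma~\ref{lem:cluster} and remove $W$. Repeat until $X'$ is empty.

The vertices of the chosen sets $W$ are the \emph{targets}. For a target $w$, let $Z(w)$ be its set of neighbours in $X'$ at the moment when its cluster was chosen. Then $|N(w)\setminus Z(w)|<4\sqrt k$.

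Whenever a cluster is chosen, each $z\in X'$ has fewer than $4\sqrt k$ neighbours that have been removed, and the cluster adds at most $\sqrt k$ more. Hence each vertex lies in $Z(w)$ for at most $5\sqrt k$ targets $w$. Consequently each vertex lies in $A$ for at most $5k^{0.3}$ of the chosen clusters $(W,A)$.

\emph{Step 2: the bias.} For each target $w$ and $1\le j\le300$, choose $\xi_j(w)\in[-1,1]$ uniformly and independently. Put
\[
\phi_j(z)=k^{-0.26}\sum_{w:\ z\in Z(w)}\xi_j(w),\qquad g_j(v)=\sum_{z\in N(v)}\phi_j(z).
\]
By McDiarmid's inequality, the event $|\phi_j(z)|>1$ is negligible. Let $w$ be a target and $uw$ a far edge. The coefficient of $\xi_j(w)$ in $g_j(w)-g_j(u)$ is
\[
k^{-0.26}\,|Z(w)\setminus N(u)|\ge k^{0.59}/4 .
\]
Thus $|g_j(w)-g_j(u)|\le k^{0.55}$ has probability at most $4k^{-0.04}$, and it holds for all $j$ with probability $O(k^{-12})$. This event involves only targets within distance two of $u$ or $w$, so it shares variables with $O(k^6)$ other bad events.

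By the local lemma, we can fix the $\xi_j$ so that $|\phi_j|\le1$ everywhere and, for each target $w$ and each far edge $uw$, there are $j$ and $\epsilon\in\{\pm1\}$ with
\begin{equation}\label{eq:gap}
\epsilon\bigl(g_j(w)-g_j(u)\bigr)>k^{0.55}.
\end{equation}

\emph{Step 3: the times.} Divide $[0,1/2]$ into $600$ triples of consecutive intervals of length $\lambda=1/3600$, one triple for each pair $(j,\epsilon)$. Give the vertices independent times $\tau(z)\in[0,1]$ as follows. On the three intervals for $(j,\epsilon)$, the density of $\tau(z)$ is $1+\epsilon\phi_j(z)$, $1$ and $1-\epsilon\phi_j(z)$, in this order. On $[1/2,1]$ it is $1$. A vertex is \emph{reserved} if its time exceeds $1/2$.

If $s$ lies in the middle interval for $(j,\epsilon)$, the expected number of neighbours of $v$ with time at most $s$ is $s\,d(v)+\epsilon\lambda g_j(v)$. We call this interval \emph{favourable} for $(w,u)$ if \eqref{eq:gap} holds.

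Each vertex $u$ also picks, independently and uniformly, one of the chosen clusters $(W,A)$ with $u\in A$, if there is one. We require that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item for all $v$ and $s$, the number of neighbours of $v$ with time at most $s$ is within $k^{0.51}$ of its mean;
\item each non-target has at least $\sqrt k$ reserved neighbours that were peeled before it;
\item each target $w$ has at least $2\sqrt k$ far edges $uw$ such that $u$ picks the cluster of $w$ and $\tau(u)$ lies in an interval favourable for $(w,u)$.
\end{enumerate}
For (a), apply McDiarmid's inequality at the multiples of $1/k$ and use monotonicity in $s$. The count in (b) has mean at least $2\sqrt k$, and the count in (c) has mean at least $\lambda k^{0.6}/5$. All failures are therefore negligible, and we fix an outcome with distinct times satisfying (a)--(c).

\emph{Step 4: the deletion.} Add edges to make each chosen set $W$ a clique. Each target gains at most $\sqrt k$ edges, and other vertices gain none. The initial values are $d(v)-t+1$, where $d$ is still the degree in $\Gamma$. Delete the unreserved vertices in order of time, and then the reserved vertices in the reverse of the peeling order.

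When an unreserved vertex $u$ that picked $(W,A)$ is deleted, it saves every reserved $w\in W$ such that $uw$ is a far edge, $\tau(u)$ lies in an interval favourable for $(w,u)$, and $w$ has been saved fewer than $2\sqrt k$ times. These vertices form a clique. By (a), at a time $s$ in the middle interval for $(j,\epsilon)$, each remaining vertex $v$ has value
\[
(1-s)\,d(v)-\epsilon\lambda g_j(v)+O(k^{0.51}).
\]
Degrees differ by $O(\sqrt k)$, so \eqref{eq:gap} shows that $u$ has larger value than each vertex it saves. Thus Lemma~\ref{lem:save} applies.

The value of a vertex is at least the quantity \eqref{eq:value} minus its number of added edges. When it is deleted, an unreserved vertex has at least $k/3$ remaining neighbours by (a). A reserved non-target has at least $\sqrt k$ remaining neighbours by (b), and no added edges. A reserved target has been saved at least $2\sqrt k$ times by (c). In each case the value is positive. So the enlarged graph, and hence $\Gamma$, is $(d-t+1)$-AT. This contradiction completes the proof.
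\end{proof}

\section{Sharpness}\label{sec:sharp}

Both examples use the following operation from \cite{EHK,MR}. To \emph{expand} a vertex $v$, replace it by an independent set $I$ of size $t+1$, completely joined to a new clique of size $k-1$, and distribute the edges of $v$ among the vertices of $I$. The vertices of the new clique have degree $k+t-1$. If all new vertices receive the same list of $k$ colours, then every proper colouring from the lists is constant on $I$.

\begin{proposition}\label{prop:sharp}
Let $k\ge3$ and $t\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $t(t+1)\ge k$, there is a graph $G$ with $\Delta(G)\le k+t-1$ and $\chi(G)>k$ in which every closed neighbourhood is $k$-colourable.
\item If $t^2\ge k$, there is a graph $G$ with $\Delta(G)\le k+t-1$ and $\chi(G)=k<\ch(G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both parts we may take $t$ as small as possible, so that $t<k$.

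(a) Expand one vertex of $K_{k+1}$, giving at most $t$ of its $k$ edges to each vertex of $I$. The result is not $k$-colourable. The closed neighbourhood of a vertex of the new clique is $K_{k-1}$ joined to an independent set. That of a vertex of $I$ is a cone over two disjoint cliques of size less than $k$. That of an old vertex is $K_k$ together with a vertex that has fewer than $k$ neighbours in it. All three are $k$-colourable.

(b) Start with $K_{k,k^k}$ and lists of size $k$ from which it cannot be coloured. While some vertex $v$ has degree $d\ge k+t$, expand it and give its list to all new vertices. Assign $\min\{d,t^2\}$ of its edges to $t$ vertices of $I$, at most $t$ to each, and assign the rest to the last vertex of $I$. This last vertex has degree $k-1+\max\{d-t^2,0\}<d$, and the other new vertices have degree at most $k+t-1$. So the process terminates. The final graph is $k$-colourable, contains $K_k$, and cannot be coloured from its lists.
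\end{proof}

\section{Open problems}\label{sec:open}

\begin{question}
Let $k$ be large and $t^2<k\le t(t+1)$. Does every $k$-colourable graph of maximum degree $k+t-1$ satisfy $\AT(G)\le k$? This is the one case left between Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp}(b). By Proposition~\ref{prop:sharp}(a), a proof would have to use a colouring of the whole graph.
\end{question}

\begin{question}
Is there an $\varepsilon>0$ such that $\AT(G)\le\lceil(1-\varepsilon)(\Delta(G)+1)+\varepsilon\omega(G)\rceil$ for all graphs of large maximum degree, where $\omega$ is the clique number? Theorem~\ref{thm:strong} shows that spaced orders can handle linearly many external edges. The obstacle is Lemma~\ref{lem:few}, where each vertex saves only one neighbour.
\end{question}

\begin{question}
Can the constant $1000$ in Theorem~\ref{thm:strong} be replaced by $2$? This would imply the strong colouring conjecture (see \cite{Haxell}).
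\end{question}

\end{document}
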